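\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\I{\mathcal I}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\uhE{\underline{\hat\E}}

\begin{document}

\title{A short proof of the Chen--Sun theorem on algebraic tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Sun on optimal extensions of a reflexive analytic sheaf across the exceptional divisor of a blow-up. Once the Harder--Narasimhan slopes on the divisor are confined to a fixed half-open interval of length one, existence and both uniqueness statements follow from one Hecke transform estimate and one comparison of slopes. In the homogeneous case an optimal extension is given by a formula.
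\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Chen and Sun \cite{CS1}. That theorem supplies the algebraic side of their description of tangent cones of Hermitian--Yang--Mills connections \cite{CS2}. Throughout, $B$ is the unit ball in $\C^n$ with $n\geq2$, and $\E$ is a reflexive coherent analytic sheaf of rank $r\geq1$ on $B$. We keep the notation of \cite{CS1}:
\begin{itemize}
\item $p:\hat B\to B$ is the blow-up of the origin, $D=\C\P^{n-1}$ is its exceptional divisor, and $\phi:\hat B\to D$ is the projection;
\item $\pi$ and $\pi'$ project $B\setminus\{0\}$ and $\C^n\setminus\{0\}$ to $\C\P^{n-1}$, while $\psi$ and $\psi'$ include them in $B$ and $\C^n$;
\item $\I$ is the ideal sheaf of $D$, so that $\I|_D=\O(1)$;
\item for a sheaf $\hat\F$ on $\hat B$, we write $\underline{\hat\F}=\hat\F/\I\hat\F$ for its restriction to $D$, and $\hat\F(kD)=\hat\F\otimes[D]^{\otimes k}$. The latter restricts to $\underline{\hat\F}(-k)$.
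\end{itemize}

\begin{defi}
A reflexive sheaf $\hat\E$ on $\hat B$ is an \emph{extension} of $\E$ if it is isomorphic to $p^*\E$ away from $D$. Its restriction $\uhE$, which is torsion-free, is an \emph{algebraic tangent cone}. The extensions $\hat\E(kD)$, $k\in\Z$, and those isomorphic to them, are \emph{equivalent} to $\hat\E$.
\end{defi}

Let $0=\underline\E_0\subset\underline\E_1\subset\cdots\subset\underline\E_m=\uhE$ be the Harder--Narasimhan filtration with respect to $\O(1)$, and let $\mu_1>\cdots>\mu_m$ be the slopes of its quotients. We call these numbers the \emph{slopes} of $\uhE$, or of $\hat\E$, and put $\Phi(\hat\E)=\mu_1-\mu_m$.

\begin{defi}
An extension is \emph{optimal} if $\Phi<1$, and \emph{semistable} if $\Phi=0$. The \emph{Hecke transform} of $\hat\E$ along a saturated subsheaf $\underline\F\subset\uhE$ is the preimage of $\underline\F$ in $\hat\E$. For optimal $\hat\E$, the transforms $\hat\E^j$ along $\underline\E_j$, $0\leq j<m$, are of \emph{special type}.
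\end{defi}

We write $Gr$ for the graded sheaf of the Harder--Narasimhan filtration. We write $Gr^{HNS}$ for that of a Harder--Narasimhan--Seshadri (HNS) filtration, that is, a filtration with stable torsion-free quotients of non-increasing slopes.

\begin{thm}[Chen--Sun \cite{CS1}]\label{main}
Let $\E$ be as above.
\begin{enumerate}[(I).]
\item Optimal extensions exist. Any extension $\hat\E$ can be made optimal by $\lfloor\Phi(\hat\E)\rfloor$ Hecke transforms.
\item Two extensions with $\Phi(\hat\E)+\Phi(\hat\E')<1$ are equivalent. Hence, if a semistable extension exists, every optimal extension is equivalent to it.
\item If $\hat\E$ and $\hat\E'$ are optimal, then for some $k\in\Z$ the sheaf $\hat\E'(kD)$ is isomorphic to a Hecke transform of $\hat\E$ of special type. Moreover
\[
\psi'_*\pi'^*Gr(\uhE)\simeq\psi'_*\pi'^*Gr(\uhE').
\]
\item If $\E\simeq\psi_*\pi^*\underline\E$ with $\underline\E$ reflexive on $\C\P^{n-1}$, then some optimal extension has $\uhE\simeq\widetilde{Gr}(\underline\E)$, the graded sheaf of the partial Harder--Narasimhan filtration (Section \ref{sIV}). Moreover, every HNS filtration of $\underline\E$ induces one of $\uhE$ for which
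\[
\psi'_*\pi'^*Gr^{HNS}(\uhE)\simeq\psi'_*\pi'^*Gr^{HNS}(\underline\E).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The sheaf $Gr^{HNS}$ depends on the filtration, as noted in \cite[Section 2.2]{CS2}. The last isomorphism therefore needs compatible choices, which are implicit in \cite{CS1}; see Example 2 in Section \ref{examples}. After taking double duals the choices do not matter \cite[Corollary 1.6.10]{HL}.
\end{rmk}

The idea is to keep track of an interval containing the slopes, and not only of its length $\Phi$. Lemma \ref{step} moves the slopes into a prescribed interval $(a-1,a]$, and Proposition \ref{rigid} shows that only one extension has its slopes there. This shortens each part of the original argument.
\begin{itemize}
\item Part (I) needs no estimate for the change of $\Phi$.
\item Part (III) follows from the same two statements as (I) and (II). In \cite{CS1} it requires a normalization of the determinant, a division into cases by pole order, and a rank computation with Taylor coefficients to recognize the Hecke transform.
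\item Finiteness of the pole order is proved in one paragraph, in all dimensions, from the coherence of direct images. In \cite{CS1} it uses $L^2$ estimates on surfaces, slicing, and theorems of Siu and Shiffman.
\item Part (IV) uses formula \eqref{rees} and a count of ranks, in place of a nested induction on Hecke transforms and splittings.
\end{itemize}

Several ideas used here are known. Modifying a sheaf along a destabilizing subsheaf, and comparing two models through the leading term of an isomorphism, go back to Langton \cite{Lt}. Both are used in \cite{CS1}, which also contains Lemma \ref{hecke}. Chen and Sun remark in \cite[Section 2.2]{CS2}, as a consequence of their theorem, that placing the slopes in $[0,1)$ makes the extension unique. We prove such a statement first and deduce the theorem from it, on the model of Deligne's canonical extension of a flat connection \cite{De}. Elementary transformations are used to reach a prescribed unit interval of slopes by L.~Chen \cite{Ch} and by Anghel and Chindea \cite[Lemma 3.4]{AC}, and Langer has a related bound on surfaces \cite[Lemma 1.3]{La}. So we claim no new idea for (I) by itself. Hada \cite{Ha} generalizes existence, and uniqueness of the graded sheaf, to quasi-regular valuations on algebraic varieties, using a slope theory for graded modules and Rees modules. Formula \eqref{rees} is a form of the classical Rees construction.

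\section{Reflexive sheaves and Hecke transforms}

\subsection{Standard facts}

We use the following textbook results; see \cite[Chapter V]{Ko} for (a) and (c), and \cite{GR} for (b). All sheaves in these statements are coherent.
\begin{enumerate}[(a)]
\item On a complex manifold, a torsion-free sheaf embeds in its double dual and is locally free outside codimension two. A reflexive sheaf is locally the kernel of a map of free sheaves, and its sections extend across analytic sets of codimension at least two. If $\G$ is reflexive, so is $\H om(\F,\G)$.
\item Direct images under proper holomorphic maps are coherent (Grauert). A holomorphic function vanishing on the support of a sheaf acts locally nilpotently on it (R\"uckert).
\item A torsion-free sheaf on $D$ has a unique Harder--Narasimhan filtration. If there is a nonzero map $\underline\F\to\underline\G$ of torsion-free sheaves, then the smallest slope of $\underline\F$ is at most the largest slope of $\underline\G$.
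\end{enumerate}
Fact (c) has the following consequence.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item Let $0\to\underline\F'\to\underline\F\to\underline\F''\to0$ be an exact sequence of torsion-free sheaves. An interval containing the slopes of $\underline\F'$ and $\underline\F''$ contains those of $\underline\F$.
\end{enumerate}
Indeed, the first Harder--Narasimhan quotient of $\underline\F$ has a nonzero map to $\underline\F'$ or $\underline\F''$, and the last one receives a nonzero map from $\underline\F'$ or $\underline\F''$.

For $c\in\mathbb R$, let $\underline\F^{>c}$ be the term of the Harder--Narasimhan filtration of $\underline\F$ that collects all quotients of slope greater than $c$. It may be $0$ or $\underline\F$.

\subsection{The Hecke transform}

\begin{lem}\label{refl}
Let $\hat\F$ be a torsion-free coherent sheaf on $\hat B$ which is reflexive away from $D$. Then $\hat\F$ is reflexive if and only if $\underline{\hat\F}$ is torsion-free on $D$.
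\end{lem}

\begin{proof}
We work locally, with an equation $t$ for $D$. If $0\to\hat\F\to\G\to\T\to0$ is exact and $\G$ is torsion-free, the snake lemma gives an exact sequence
\[
0\to\ker(t:\T\to\T)\to\underline{\hat\F}\to\G/t\G .
\]
If $\hat\F$ is reflexive, then by (a) we can take $\G$ free and $\T$ torsion-free. Thus $\underline{\hat\F}$ embeds in a free $\O_D$-module.

Conversely, let $\underline{\hat\F}$ be torsion-free and take $\G=\hat\F^{**}$. The support of $\T$ lies in $D$ and has codimension at least two in $\hat B$. So $\ker(t:\T\to\T)$ is a torsion subsheaf of $\underline{\hat\F}$, and must vanish. Since $t$ is locally nilpotent on $\T$, we get $\T=0$.
\end{proof}

\begin{lem}\label{hecke}
Let $\hat\E$ be an extension and $\underline\F\subset\uhE$ a saturated subsheaf, with quotient $\underline\Q$. The Hecke transform $\hat\E'$ along $\underline\F$ is an extension, and there is an exact sequence
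\begin{equation}\label{swap}
0\to\underline\Q(1)\to\uhE'\to\underline\F\to0 .
\end{equation}
\end{lem}

\begin{proof}
By definition $\I\hat\E\subset\hat\E'\subset\hat\E$, with successive quotients $\underline\F$ and $\underline\Q$. Hence the inclusions $\I\hat\E'\subset\I\hat\E\subset\hat\E'$ have successive quotients $\I\otimes\underline\Q=\underline\Q(1)$ and $\underline\F$, which gives \eqref{swap}. Both ends of \eqref{swap} are torsion-free, so $\hat\E'$ is reflexive by Lemma \ref{refl}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of (I)}

\begin{lem}\label{step}
Let $a\in\mathbb R$ and $N\geq1$. If the slopes of an extension $\hat\E$ lie in $(a-N-1,a]$, then the slopes of its Hecke transform along $\uhE^{>a-1}$ lie in $(a-N,a]$.
\end{lem}

\begin{proof}
In \eqref{swap}, the slopes of $\underline\F=\uhE^{>a-1}$ lie in $(a-1,a]$, and those of $\underline\Q(1)$ lie in $(a-N,a]$. Apply (d).
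\end{proof}

Take any extension $\hat\E$, for instance $(p^*\E)^{**}$. Put $a=\mu_1$ and $N=\lfloor\Phi(\hat\E)\rfloor$, so that the slopes lie in $(a-N-1,a]$. After $N$ applications of Lemma \ref{step}, with $a$ fixed, they lie in $(a-1,a]$. The resulting extension is optimal. \qed

\subsection{Proof of (II) and (III)}

\subsubsection{Poles have finite order}

\begin{lem}\label{pole}
Let $\hat\E$ and $\hat\E'$ be extensions. Every homomorphism $\rho:\hat\E\to\hat\E'$ over $\hat B\setminus D$ extends to a homomorphism $\hat\E\to\hat\E'(kD)$ over $\hat B$, for some $k\geq0$.
\end{lem}

\begin{proof}
Let $\H=\H om(\hat\E,\hat\E')$ and $\G=p_*\H$. By (a) and (b), $\G$ is coherent and $\G\to\G^{**}$ is an isomorphism away from $0$. As $n\geq2$, the section $\rho$ of $\G^{**}$ over $B\setminus\{0\}$ extends to $B$. The cokernel of $\G\to\G^{**}$ is supported at $0$, so it is killed by $z_1^k,\dots,z_n^k$ for some $k$. Hence each $z_i^k\rho$ lifts to a section of $\G$ near $0$; in other words, it extends to a section of $\H$ near $D$. At every point of $D$, one of the $z_i$ is a local equation for $D$. So $\rho$ extends locally as a section of $\H(kD)$. These local extensions agree because $\H(kD)$ is torsion-free.
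\end{proof}

\subsubsection{Uniqueness}

\begin{prop}\label{rigid}
Let $\hat\E$ and $\hat\E'$ be extensions such that $|\mu-\mu'|<1$ for every slope $\mu$ of $\hat\E$ and every slope $\mu'$ of $\hat\E'$. Then $\hat\E\simeq\hat\E'$.
\end{prop}

\begin{proof}
Choose an isomorphism $\rho$ over $\hat B\setminus D$, and take the least $k\geq0$ allowed in Lemma \ref{pole}. Suppose $k\geq1$. The image of $\rho$ does not lie in $\hat\E'((k-1)D)$, so its restriction $\uhE\to\uhE'(-k)$ is nonzero. By (c), $\mu\leq\mu'-k$ for some slopes $\mu$ and $\mu'$, contrary to the hypothesis. Thus $\rho$ extends to a map $\hat\E\to\hat\E'$, and by symmetry $\rho^{-1}$ extends too. The two compositions are the identity away from $D$, hence everywhere.
\end{proof}

\begin{proof}[Proof of (II)]
The slopes of $\hat\E$ and $\hat\E'$ lie in closed intervals of lengths $\Phi(\hat\E)$ and $\Phi(\hat\E')$. Replacing $\hat\E'$ by a suitable $\hat\E'(kD)$, we may assume that the midpoints are at most $\frac12$ apart. Then
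\[
|\mu-\mu'|\leq\tfrac12\Phi(\hat\E)+\tfrac12+\tfrac12\Phi(\hat\E')<1
\]
for all slopes $\mu$ and $\mu'$, and Proposition \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of (III)]
Let $\mu_1>\cdots>\mu_m$ be the slopes of $\hat\E$. Choose $k$ so that the largest slope $a$ of $\hat\E'(kD)$ lies in $[\mu_m+1,\mu_m+2)$. By optimality, the slopes of $\hat\E'(kD)$ lie in $(a-1,a]$, and those of $\hat\E$ lie in $(a-2,a]$. Since $\mu_m\leq a-1$, we have $\uhE^{>a-1}=\underline\E_j$ for some $j<m$. By Lemma \ref{step}, the slopes of $\hat\E^j$ lie in $(a-1,a]$. Proposition \ref{rigid} now gives $\hat\E^j\simeq\hat\E'(kD)$.

Put $\underline\G_i=\underline\E_i/\underline\E_{i-1}$. By \eqref{swap}, the restriction $\uhE'(-k)$ of $\hat\E^j$ has a filtration with successive quotients
\[
\underline\G_{j+1}(1),\ \dots,\ \underline\G_m(1),\ \underline\G_1,\ \dots,\ \underline\G_j .
\]
Their slopes strictly decrease, because $\mu_m+1>\mu_1$, so this is the Harder--Narasimhan filtration. Thus $Gr(\uhE)$ and $Gr(\uhE')$ have the same summands up to twists. The twists disappear under $\pi'^*$, since $\pi'^*\O(1)$ is trivial.
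\end{proof}

\subsection{Proof of (IV)}\label{sIV}

Now let $\mu_1>\cdots>\mu_m$ be the slopes of $\underline\E$, and let $N=\lfloor\mu_1-\mu_m\rfloor$. The \emph{partial Harder--Narasimhan filtration} and its graded sheaf are
\[
\underline\F_d=\underline\E^{>\mu_1-d-1}\quad(-1\leq d\leq N),\qquad
\widetilde{Gr}(\underline\E)=\bigoplus_{d=0}^N(\underline\F_d/\underline\F_{d-1})(d).
\]
Here $\underline\F_{-1}=0$ and $\underline\F_N=\underline\E$. The $d$-th summand collects the slopes $\mu_s$ with $\lfloor\mu_1-\mu_s\rfloor=d$, so after deleting zero summands this is the definition in \cite[Section 3.3]{CS1}. The sheaf $\widetilde{Gr}(\underline\E)$ is torsion-free of rank $r$, and its slopes lie in $(\mu_1-1,\mu_1]$.

Since $\phi$ is flat, $\phi^*\underline\E$ is reflexive and the $\phi^*\underline\F_d$ are subsheaves of it. Define
\begin{equation}\label{rees}
\hat\E=\sum_{d=0}^N\I^d\cdot\phi^*\underline\F_d\ \subset\ \phi^*\underline\E .
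\end{equation}
This coherent sheaf is torsion-free, and away from $D$ it equals $\pi^*\underline\E\simeq p^*\E$. It is locally free at a general point of $D$ by (a), so $\uhE$ has rank $r$.

Restricting the inclusions $\I^d\cdot\phi^*\underline\F_d\subset\hat\E$ to $D$ gives maps $\underline\F_d(d)\to\uhE$ whose images together generate $\uhE$. The $d$-th map vanishes on $\underline\F_{d-1}(d)$, because $\I^d\cdot\phi^*\underline\F_{d-1}\subset\I\hat\E$. We obtain a surjection
\[
\widetilde{Gr}(\underline\E)\longrightarrow\uhE .
\]
Both sides have rank $r$ and the source is torsion-free, so this is an isomorphism. By Lemma \ref{refl}, $\hat\E$ is reflexive. It is therefore an optimal extension with the required restriction.

Finally, an HNS filtration of $\underline\E$ refines $(\underline\F_d)$, so it induces an HNS filtration on each summand of $\widetilde{Gr}(\underline\E)$. Interleave these filtrations in order of non-increasing slope. The result is an HNS filtration of $\uhE$ whose quotients are those of the given filtration, up to order and twists. As before, $\pi'^*$ removes the twists. This completes the proof of Theorem \ref{main}. \qed

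\section{Examples}\label{examples}

Both examples have $n=3$, and neither is needed for the proof.

\medskip
\noindent\textbf{Example 1.} This example explains the choice of subsheaf in Lemma \ref{step}. Let $\underline\E=\O\oplus T\C\P^2(-2)\oplus\O(-2)$ and $\hat\E=\phi^*\underline\E$. The summands are stable, with slopes $(0,-\frac12,-2)$. A Hecke transform along a sum of summands twists the other summands by $\O(1)$. Transforming along the maximal destabilizing subsheaf $\O$ gives the slopes $(0,\frac12,-1)$. So $\Phi$ drops only from $2$ to $\frac32$, less than the drop by one stated in \cite[Section 3.1]{CS1}. Lemma \ref{step} with $a=0$ gives instead
\[
(0,-\tfrac12,-2)\longmapsto(0,-\tfrac12,-1)\longmapsto(0,-\tfrac12,0),
\]
and ends at the extension \eqref{rees}.

\medskip
\noindent\textbf{Example 2.} This example shows that the HNS filtrations in (IV) cannot be chosen independently. For $x=[0:0:1]$, let $V_x$ be the cokernel of
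\[
(z_3^2,z_1,z_2):\O(-2)\to\O\oplus\O(-1)^{\oplus2}.
\]
It is locally free and fits into an exact sequence $0\to\O\to V_x\to\I_x\to0$. Define $V_y$ similarly for a point $y\neq x$. Then $\underline\E=V_x\oplus V_y$ is semistable, so $\widetilde{Gr}(\underline\E)=\underline\E$. Using either the direct sum $\I_x\oplus\I_y$ or the exact sequence
\[
0\to\I_{\{x,y\}}\to\I_x\oplus\I_y\to\O\to0,
\]
we get two HNS filtrations of $\underline\E$. Let $\ell,\ell'\subset\C^3$ be the lines over $x,y$. Applying $\psi'_*\pi'^*$ to the two graded sheaves gives
\[
\O^{\oplus2}\oplus\I_\ell\oplus\I_{\ell'}\qquad\text{and}\qquad\O^{\oplus3}\oplus\I_{\ell\cup\ell'} .
\]
These are not isomorphic. Their cokernels in their double duals are $\O_\ell\oplus\O_{\ell'}$ and $\O_{\ell\cup\ell'}$, and only the second is cyclic at the origin.

\begin{thebibliography}{99}
\bibitem{AC} C. Anghel, F. Chindea. \emph{Geometric obstructions to lim Cohen--Macaulay sequences}. arXiv:2611.41725 (2026).
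\bibitem{Ch} L. Chen. \emph{A local cohomology obstruction to small Cohen--Macaulay modules}. arXiv:2609.24142 (2026).
\bibitem{CS1} X. Chen, S. Sun. \emph{Algebraic tangent cones of reflexive sheaves}. arXiv:1808.02172 (2018). Our references are to the arXiv text.
\bibitem{CS2} X. Chen, S. Sun. \emph{Reflexive sheaves, Hermitian-Yang-Mills connections, and tangent cones}. arXiv:1912.09561 (2019).
\bibitem{De} P. Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.
\bibitem{GR} H. Grauert, R. Remmert. \emph{Coherent analytic sheaves}. Springer, 1984.
\bibitem{Ha} Y. Hada. \emph{Optimal algebraic tangent cone of torsion-free sheaves via valuations}. arXiv:2602.01112 (2026).
\bibitem{HL} D. Huybrechts, M. Lehn. \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.
\bibitem{Ko} S. Kobayashi. \emph{Differential geometry of complex vector bundles}. Princeton University Press, 1987.
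\bibitem{La} A. Langer. \emph{Intersection theory and Chern classes on normal varieties II}. arXiv:2611.21118 (2026).
\bibitem{Lt} S. G. Langton. \emph{Valuative criteria for families of vector bundles on algebraic varieties}. Ann. of Math. (2) 101 (1975), 88--110.
\end{thebibliography}

\end{document}
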